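\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Ballistic interface motion from the first move}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bodineau and Teixeira that a discrete
interface in a mixing random environment has positive speed under a finite size
criterion. The criterion is used only once, to bound the time of the first move
of a flat interface at a given site. We show that a finite moment of this time,
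of high enough order, already implies positive speed. The argument needs no
hierarchy of confined dynamics, decouples only two cubes at a time, and covers a
wider range of exponents.
\end{abstract}

\maketitle

\section{Introduction}

An elastic interface pushed through a disordered medium, such as a fluid front
in a porous material \cite{KL}, may be pinned by the impurities or may advance
with positive speed. For semilinear parabolic models, pinning under a weak force
was established in \cite{DDS}. Under a strong force and with independent
obstacles, stationary solutions were ruled out in \cite{CDL}, and positive speed
was obtained in \cite{DS12} in the plane and in \cite{DS17} for a lattice model
in every dimension. The last paper also exhibits a dependent medium in which the
interface is neither pinned nor ballistic.

Bodineau and Teixeira \cite{BT} found a ballisticity criterion which does not
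depend on the details of the model. They consider a monotone evolution of
surfaces $S_t:\Z^{d-1}\to\Z$, started flat, in a polynomially mixing
environment. Their main theorem says that
\begin{equation}\label{e:informal}
\begin{array}{c}
\text{if the probability that a box of size $L$ is blocked decays like}\\
\text{a high power of $1/L$, then $\liminf_t S_t(0)/t>0$ almost surely.}
\end{array}
\end{equation}
Recently Fischer and Ingmanns \cite{FI} gave a related criterion for forced mean
curvature flow, in the plane and with a finite range of dependence. We know of
no earlier proof of \eqref{e:informal} besides the original one, and our purpose
is to give a simpler one.

The proof in \cite{BT} runs the dynamics in a hierarchy of elongated boxes, each
with its own truncated environment and initial surface, and it calls on the
criterion at every level. The time lost in a slow box is bounded by the volume
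of that box. To absorb such a loss, each scale has to be a high power of the
previous one, and this in turn requires decoupling many boxes at once. A
sequence of speeds is tuned to the scales, and a last step interpolates between
them.

Two observations make this construction unnecessary. The main one is that a slow
region can be crossed one unit of height at a time, restarting from a flat
surface after each unit. The cost is then proportional to the \emph{height} of
the region, up to a small power of its width. It is controlled by a single
random variable, the time $\tau$ at which the flat surface first moves at the
origin. The second observation is that information travels at speed one, so the
true dynamics is already local and need not be confined to a box. We are led to
the stronger statement that, under polynomial mixing for two cubes,
\begin{equation}\label{e:informal2}
\text{if $\EE[\tau^\beta]<\infty$ for some $\beta>8d-3$, then
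$\liminf_t S_t(0)/t>0$ almost surely.}
\end{equation}
One iteration remains. We show that a quantile of $S_T/T$ is nearly as large as
the corresponding quantile at time $T^{3/4}$. Since this holds for every large
$T$, no interpolation is needed.

Several ingredients are borrowed. Adding up the crossing times of horizontal
layers while tolerating a few slow ones is the strategy of \cite{BT}, and the
counting of moves in Lemma~\ref{l:first} also comes from there. Squaring a small
probability by finding two distant bad regions is standard in multi-scale
analysis \cite{Szn}. It is used with a summable loss of speed for random walks
in dynamic environments in \cite{HHSST,BHT}. What we add is the reduction to the
first move, which makes this basic form of the argument sufficient for
interfaces. No result from these papers is used in the proofs.

Section~\ref{s:model} contains the definitions and statements. We prove
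\eqref{e:informal2} in Section~\ref{s:cross} and deduce \eqref{e:informal} in
Section~\ref{s:crit}.

\section{Model}\label{s:model}

Let $d\ge2$. Points of $\Z^d$ are written $(x,z)$, where $z\in\Z$ is the height,
and we put $\Lambda_r=[-r,r]^{d-1}\cap\Z^{d-1}$. All times and lengths are
integers. The environment is a random field
$\omega:\Z^d\to\R\cup\{-\infty\}$ with a translation invariant law $\PP$. Our
mixing assumption is that there are $\alpha,c_0>0$ such that, for every
$L\ge c_0$,
\begin{equation}\label{e:mix}
\PP[A\cap A']\le\PP[A]\,\PP[A']+L^{-\alpha}
\end{equation}
whenever the events $A$ and $A'$ are determined by the environment in two cubes
of side $3L$ at distance at least $L$ from each other.

A \emph{surface} is a function $S:\Z^{d-1}\to\Z$. Let
$E=\{\pm e_1,\dots,\pm e_{d-1}\}$, and let the update function
$F:\Z^E\times(\R\cup\{-\infty\})\to\{0,1\}$ be non-decreasing in each argument.
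One step of the dynamics replaces $S$ by the surface
\begin{equation}\label{e:evolve}
\Phi S(x)=S(x)+F\Big(\big(S(x+e)-S(x)\big)_{e\in E};\ \omega(x,S(x))\Big).
\end{equation}
We write $S^z_t$ for the result of $t$ steps started from the flat surface at
height $z$, and $S_t=S^0_t$. By translation invariance, the process
$S^z_t(x+\cdot)-z$ has the same law as the process $S_t$. We use two elementary
properties:
\begin{align}
\label{e:compare}
&\text{if $S\le S'$ on $x+\Lambda_t$, then $\Phi^tS(x)\le\Phi^tS'(x)$,}\\
\label{e:local}
&\text{$S^z_t(x)$ is determined by the environment in
$(x+\Lambda_t)\times[z,z+t]$.}
\end{align}
Consider \eqref{e:compare} for $t=1$. If $S(x)<S'(x)$, then
$\Phi S(x)\le S(x)+1\le S'(x)\le\Phi S'(x)$. If $S(x)=S'(x)$, both surfaces read
the same value of $\omega$ and the monotonicity of $F$ applies. The general case
follows by induction on $t$. So does \eqref{e:local}, because
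$z\le S^z_t\le z+t$.

We now recall the criterion of \cite{BT}. Fix integers $a\ge0$ and $h\ge2$. Put
$H_L=L^{a+1}$ and define the lattice boxes
\[
Q_L=[0,3hL)^{d-1},\qquad C^{h,L}=Q_L\times[0,H_L),\qquad
B^{h,L}=[hL,2hL)^{d-1}\times[0,L).
\]
A surface $S$ \emph{blocks} $C^{h,L}$ if
\begin{itemize}
\item its graph meets $B^{h,L}$,
\item $S\ge0$ on $Q_L$, and
\item $\Phi S(x)=S(x)$ at each $x\in Q_L$ where $S(x)\le H_L$.
\end{itemize}

\medskip\noindent
\textbf{Finite size criterion.} There are $\rho,c_1>0$ such that
\begin{equation}\label{e:crit}
\PP\big[\text{some surface blocks $C^{h,L}$}\big]\le L^{-\rho}
\qquad\text{for all $L\ge c_1$.}
\end{equation}

\begin{theorem}\label{t:main}
Assume \eqref{e:mix} with $\alpha>2d$ and \eqref{e:crit} with
$\rho>(8d-3)(d+a)$. Then there is a constant
$v=v(d,a,h,\alpha,\rho,c_0,c_1)>0$ such that
\begin{equation}\label{e:speed}
\liminf_{t\to\infty}\frac{S_t(0)}{t}\ge v\qquad\text{$\PP$-a.s.}
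\end{equation}
\end{theorem}

\begin{remark}\label{r:compare}
This contains the main theorem of \cite{BT} (Theorem~2.2 of the arXiv version).
There one fixes integers $\gamma>d+2a$ and $D>2\gamma$. One assumes
\eqref{e:crit}, together with
$\EE[f_1\cdots f_D]\le\EE[f_1]\cdots\EE[f_D]+L^{-\alpha}$ for $[0,1]$-valued
functions of $D$ cubes of side $3L$ at mutual distance at least $L$, where
\[
\alpha(a+1)>2Dd(\gamma-1)\qquad\text{and}\qquad\rho>d(\gamma-1)(1+2\gamma).
\]
Taking $f_3=\dots=f_D=1$ gives \eqref{e:mix}. Since $\gamma-1\ge d+2a$, we get
$\alpha>2Dd>3d$ and
\[
\rho>d(2d+3)(d+a)\ge(8d-2)(d+a),
\]
the last step being the inequality $(2d-1)(d-2)\ge0$. Both hypotheses persist
when the exponents are lowered, so Theorem~\ref{t:main} applies with $\alpha=3d$
and $\rho=(8d-2)(d+a)$. As $0\le a<\gamma$, the constant $v$ can then be chosen
to depend on $d,h,\gamma,c_0,c_1$ only. In \cite{BT}, surfaces may also take the
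value $-\infty$, and the environment may be made impassable outside $C^{h,L}$.
Either convention can only enlarge the event in \eqref{e:crit}.

For example, when $d=2$ and $a=1$, the original hypotheses ask for at least
eleven cubes, $\alpha>88$ and $\rho>88$. Here two cubes, $\alpha>4$ and
$\rho>39$ suffice.
\end{remark}

We will derive Theorem~\ref{t:main} from a result in which blocking plays no
role. The time of the first move is
\[
\tau=\inf\{t\ge0;\ S_t(0)\ge1\}.
\]

\begin{theorem}\label{t:first}
Assume \eqref{e:mix} with $\alpha>2d$, and assume that
$\EE[\tau^\beta]\le K<\infty$ for some $\beta>8d-3$. Then there are $v>0$ and
$T_0$, depending only on $d,\alpha,\beta,c_0,K$, such that
\begin{equation}\label{e:tail}
\PP\Big[\min_{\Lambda_T}S_T<vT\Big]\le T^{-d}\qquad\text{for all $T\ge T_0$.}
\end{equation}
In particular \eqref{e:speed} holds, by the Borel--Cantelli lemma.
\end{theorem}

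\section{Crossing times}\label{s:cross}

In this section we work under the assumptions of Theorem~\ref{t:first}. Given a
time horizon $T$, define the crossing time between two heights $z<z'$ by
\[
\theta(z,z')=\inf\{t\ge0;\ S^z_t\ge z'\text{ on }\Lambda_{2T}\}.
\]
These times can be added along any subdivision, even one chosen after looking at
the environment.

\begin{lemma}\label{l:add}
If $0=z_0<z_1<\dots<z_m$ and $\sum_{i=1}^m\theta(z_{i-1},z_i)\le T$, then
$S_T\ge z_m$ on $\Lambda_T$.
\end{lemma}

\begin{proof}
Let $s_0=0,s_1,\dots,s_m$ be the partial sums. We show by induction that
$S_{s_i}\ge z_i$ on $\Lambda_{2T-s_i}$, which is clear for $i=0$. Let
$u=s_i-s_{i-1}$ and $x\in\Lambda_{2T-s_i}$. By the induction hypothesis
$S_{s_{i-1}}\ge z_{i-1}$ on $x+\Lambda_u$, so \eqref{e:compare} gives
$S_{s_i}(x)\ge S^{z_{i-1}}_u(x)\ge z_i$. The lemma follows because $s_m\le T$
and surfaces never move down.
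\end{proof}

The next estimate compares the probabilities
\[
p(t,n)=\PP\Big[\min_{\Lambda_t}S_t<n\Big]
\]
at two different times.

\begin{proposition}\label{p:step}
For all positive integers $t\ge c_0$, $n\le t$, $k$ and $T>kt$,
\begin{equation}\label{e:step}
p(T,kn)\le\Big(\frac{3T}{t}\Big)^{2d}\big[p(t,n)^2+t^{-\alpha}\big]
+kK(5T)^{d-1}\Big(\frac{9t}{T-kt}\Big)^{\beta}.
\end{equation}
\end{proposition}

\begin{proof}
For $0\le j<k$, call the layer $j$ \emph{slow} if $\theta(jn,(j+1)n)>t$. Let
\[
U_j=\sum_{z=jn}^{jn+9t-1}\theta(z,z+1)
\]
be the cost of climbing from $jn$ to $jn+9t$ by unit steps. We claim that
$S_T\ge kn$ on $\Lambda_T$ unless
\begin{align}
\label{e:two}
&\text{there are slow layers $j,j'$ with $(j'-j)n\ge8t$, or}\\
\label{e:strip}
&\text{$U_j>T-kt$ for some $0\le j<k$.}
\end{align}
Suppose that neither event occurs. If no layer is slow, apply Lemma~\ref{l:add}
to the subdivision $0,n,\dots,kn$. Otherwise let $j\le j'$ be the lowest and the
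highest slow layers, and refine this subdivision into unit steps between $jn$
and $(j'+1)n$. There are fewer than $8t+n\le9t$ such steps, and the remaining
layers are not slow. The crossing times thus add up to at most $U_j+kt\le T$,
and Lemma~\ref{l:add} proves the claim.

To bound the probability of \eqref{e:two}, cover $\Lambda_{2T}$ by at most
$(3T/t)^{d-1}$ translates $x+\Lambda_t$. If the layer $j$ is slow, then for one
of these $x$ the event
\[
A_{x,j}=\Big\{\min_{x+\Lambda_t}S^{jn}_t<(j+1)n\Big\}
\]
occurs. Since $k<T/t$, there are at most $(3T/t)^d$ such events in all, each of
probability $p(t,n)$. By \eqref{e:local}, $A_{x,j}$ is determined by the
environment in a cube of side $6t$ whose bottom is at height $jn$. When
$(j'-j)n\ge8t$, we may therefore use \eqref{e:mix} with $L=2t$ to get
$\PP[A_{x,j}\cap A_{x',j'}]\le p(t,n)^2+t^{-\alpha}$. Summing over pairs gives
the first term of \eqref{e:step}.

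As for \eqref{e:strip}, each $\theta(z,z+1)$ is the maximum of
$|\Lambda_{2T}|\le(5T)^{d-1}$ variables distributed as $\tau$. Hence
$\EE[\theta(z,z+1)^\beta]\le K(5T)^{d-1}$, and Minkowski's inequality gives
$\EE[U_j^\beta]\le K(5T)^{d-1}(9t)^\beta$. Markov's inequality and a sum over
$j$ give the second term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:first}]
Since $\alpha>2d$ and $\beta>8d-3$, we can fix $\eps\in(0,1/4)$ with
\begin{equation}\label{e:eps}
\tfrac34\alpha-\tfrac d2>d+\eps
\qquad\text{and}\qquad
\big(\tfrac14-\eps\big)\beta-d+\tfrac34>d+\eps.
\end{equation}
Below, ``large'' means larger than a constant depending only on
$d,\alpha,\beta,c_0,K$. For $t\ge2$, consider the quantile
\[
q(t)=\max\{n\ge0;\ p(t,n)\le t^{-d-\eps}\}.
\]
It is well defined and at most $t$, because $0\le S_t\le t$. Moreover
$q(t)\ge1$ for large $t$, because
$p(t,1)\le|\Lambda_t|\,\PP[\tau>t]\le K(3t)^{d-1}t^{-\beta}$ and $\beta>2d$.

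For large $T$, apply Proposition~\ref{p:step} with
\[
t=\lceil T^{3/4}\rceil,\qquad n=q(t),\qquad
k=\big\lfloor(T-T^{1-\eps})/t\big\rfloor.
\]
We have $k\le T/t\le T^{1/4}$, $t\le2T^{3/4}$ and
$T^{1-\eps}\le T-kt\le3T^{1-\eps}$. So, with $C=C(d,\beta,K)$,
\[
p(T,kq(t))\le C\Big(T^{-d-3\eps/2}+T^{d/2-3\alpha/4}
+T^{d-3/4-(1/4-\eps)\beta}\Big).
\]
By \eqref{e:eps}, this is at most $T^{-d-\eps}$ for large $T$. Thus
$q(T)\ge kq(t)$, and so
\begin{equation}\label{e:quantile}
\frac{q(T)}{T}\ge\big(1-3T^{-\eps}\big)\,\frac{q(t)}{t},
\qquad\text{where }t=\lceil T^{3/4}\rceil.
\end{equation}

Choose $T_0$ so large that $\sum_{i\ge0}3(2^iT_0)^{-\eps}\le1/2$ and that, for
all $T\ge T_0$, the inequality \eqref{e:quantile} holds with $2\le t\le T/2$ and
$q(t)\ge1$. Starting from any $T\ge T_0$, iterate \eqref{e:quantile} until
reaching a time $s<T_0$. Read backwards, the times at which it was applied are
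at least $T_0,2T_0,4T_0,\dots$, and $q(s)\ge1$. Therefore
\[
\frac{q(T)}{T}\ge\Big(1-\sum_{i\ge0}3(2^iT_0)^{-\eps}\Big)\frac{q(s)}{s}
\ge\frac1{2T_0}.
\]
Since $p(T,q(T))\le T^{-d}$, this proves \eqref{e:tail} with $v=1/(2T_0)$.
\end{proof}

\section{Application to the finite size criterion}\label{s:crit}

It remains to check that \eqref{e:crit} implies the moment condition of
Theorem~\ref{t:first}. Mixing is not needed for this.

\begin{lemma}\label{l:first}
Let $N_L=|Q_L|(H_L+1)$. Then, for every $L\ge1$,
\[
\PP[\tau>N_L]\le\PP\big[\text{some surface blocks $C^{h,L}$}\big].
\]
\end{lemma}

\begin{proof}
Run the dynamics under the ceiling $g=(H_L+1)1_{Q_L}$. That is, set $R_0=0$ and
$R_{t+1}=\min(\Phi R_t,g)$. By induction $0\le R_t\le R_{t+1}\le g$ and, using
\eqref{e:compare}, $R_t\le S_t$. The sum $\sum_xR_t(x)$ never exceeds $N_L$, and
it grows by at least one at each step until the sequence becomes constant. Hence
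$R=R_{N_L}$ satisfies $R=\min(\Phi R,g)$. It follows that $\Phi R(x)=R(x)$ at
each $x\in Q_L$ where $R(x)\le H_L$.

Let $x_0=(hL,\dots,hL)$. The event $\{S_{N_L}(x_0)=0\}$ has probability
$\PP[\tau>N_L]$. On this event $R(x_0)=0$, so the graph of $R$ meets $B^{h,L}$
and $R$ blocks $C^{h,L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have $N_L\le\kappa L^{d+a}$ with $\kappa=2(3h)^{d-1}$. By Lemma~\ref{l:first}
and \eqref{e:crit}, the variable $Y=(\tau/\kappa)^{1/(d+a)}$ satisfies
$\PP[Y>L]\le L^{-\rho}$ for all $L\ge c_1$. Choose $\beta$ with
$8d-3<\beta<\rho/(d+a)$. Then
$\EE[\tau^\beta]=\kappa^\beta\,\EE[Y^{\beta(d+a)}]$ is bounded in terms of
$d,a,h,\rho,c_1$, and Theorem~\ref{t:first} applies.
\end{proof}

\section{Conclusion and open problems}

In an environment satisfying \eqref{e:mix} with $\alpha>2d$, an interface can
fail to be ballistic only if the time of its first move has a heavy tail. To
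exclude a sub-ballistic phase in a given model, it is thus enough to bound one
moment of $\tau$ throughout the unpinned regime.

We have not tried to optimize the order $8d-3$. For greedy lattice animals and
directed last passage percolation with independent weights, the threshold for
linear growth lies at $d$ moments, up to logarithmic corrections; see
\cite{CGGK}, and \cite{BSV} for the exact condition. This suggests asking
whether Theorem~\ref{t:first} holds for every $\beta>d$ when the mixing is fast
enough.

\end{document}
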